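\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\lrk}{\operatorname{lrk}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\setminus}{\smallsetminus}

\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\calE{\mathcal{E}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}
\def\calX{\mathcal{X}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}[Def]{Notation}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Large affine spaces of matrices with rank bounded below: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

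\begin{document}

\thispagestyle{plain}

\maketitle

\begin{abstract}
Let $\K$ be a field with at least three elements, and let $2 \leq r \leq \min(n,p)$.
An affine subspace of $\Mat_{n,p}(\K)$ whose matrices all have rank at least $r$ has codimension at least $\binom{r+1}{2}$.
De Seguins Pazzis proved that, when equality holds, the subspace is defined up to equivalence by requiring
the upper-left $r \times r$ block to lie in a $\binom{r}{2}$-dimensional affine space of non-singular matrices,
whose equivalence class is unique. His proof rests on the classification of the latter spaces.
We give a short proof that uses only elementary linear algebra and does not need that classification.
The bound on the codimension is obtained along the way.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a (commutative) field, $\Mat_{n,p}(\K)$ is the space of $n \times p$ matrices over $\K$,
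and $\GL_n(\K)$ is the group of non-singular matrices in $\Mat_n(\K):=\Mat_{n,n}(\K)$.
Vectors of $\K^n$ are columns. We write $\rk M$, $\im M$ and $M^T$ for the rank, the column space and the transpose of a matrix $M$,
and $M \oplus D$ for the block-diagonal matrix with (possibly rectangular) blocks $M$ and $D$. Blocks are allowed to be empty.

Affine subspaces are non-empty and are denoted by script letters such as $\calV$ and $\calW$.
The corresponding letters $V$ and $W$ stand for their \textbf{translation vector spaces}.
Two affine subspaces $\calV$ and $\calV'$ of $\Mat_{n,p}(\K)$ are \textbf{equivalent}, in symbols $\calV \sim \calV'$,
when $\calV'=P\,\calV\,Q$ with $P \in \GL_n(\K)$ and $Q \in \GL_p(\K)$.
The \textbf{lower rank} $\lrk(\calV)$ is the least rank of a matrix of $\calV$.

\vskip 3mm
The study of large spaces of matrices with rank bounded above goes back to Dieudonn\'e \cite{Dieudonne} and Flanders \cite{Flanders}.
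The problem of affine spaces with rank bounded below was raised by Meshulam \cite{Meshulam}, who obtained the next theorem
over the reals and over algebraically closed fields. For arbitrary fields it is due, independently,
to Quinlan \cite{Quinlan} and to de Seguins Pazzis \cite{dSPgivenrank}.

\begin{theo}\label{bound}
Let $1 \leq r \leq \min(n,p)$. Every affine subspace of $\Mat_{n,p}(\K)$ with lower rank at least $r$
has codimension at least $\binom{r+1}{2}$.
\end{theo}

In particular, an affine subspace of $\Mat_r(\K)$ that lies in $\GL_r(\K)$ has dimension at most $\binom{r}{2}$,
a value that is reached by the upper-triangular matrices with ones on the diagonal.
To describe the case of equality in Theorem~\ref{bound}, we borrow the terminology of \cite{dSPbelow}.

\begin{Def}
A \textbf{maximal} affine subspace of non-singular matrices of $\Mat_r(\K)$ is an affine subspace of dimension $\binom{r}{2}$
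that lies in $\GL_r(\K)$.
\end{Def}

\begin{Not}
For $r \leq \min(n,p)$ and $\calX \subset \Mat_r(\K)$, we write $i_{n,p}(\calX)$ for the set of the matrices of $\Mat_{n,p}(\K)$
whose upper-left $r \times r$ block belongs to $\calX$.
\end{Not}

Our purpose is to give a new proof of the main result of \cite{dSPbelow}:

\begin{theo}[de Seguins Pazzis]\label{main}
Assume that $\#\K \geq 3$, and let $2 \leq r \leq \min(n,p)$.
\begin{enumerate}[(a)]
\item If $\calW$ is a maximal affine subspace of non-singular matrices of $\Mat_r(\K)$, then
$i_{n,p}(\calW)$ is an affine subspace of $\Mat_{n,p}(\K)$ with lower rank $r$ and codimension $\binom{r+1}{2}$.
\item Every affine subspace $\calV$ of $\Mat_{n,p}(\K)$ with lower rank $r$ and codimension $\binom{r+1}{2}$
is equivalent to $i_{n,p}(\calW)$ for some maximal affine subspace $\calW$ of non-singular matrices of $\Mat_r(\K)$.
If $\calW'$ is a second such subspace of $\Mat_r(\K)$, then
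$$\calV \sim i_{n,p}(\calW') \; \Longleftrightarrow \; \calW \sim \calW'.$$
\end{enumerate}
\end{theo}

Point (a) is immediate: the codimension of $i_{n,p}(\calW)$ is $r^2-\binom{r}{2}=\binom{r+1}{2}$,
each of its matrices has a non-singular $r \times r$ submatrix, and $M \oplus 0$ has rank $r$ for $M \in \calW$.

\vskip 2mm
When $\#\K \geq 3$, the maximal affine subspaces of non-singular matrices are classified in \cite{dSPnonsingular}
by lists of similarity classes of non-isotropic quadratic forms, and Theorem~\ref{main} carries that description over to rectangular matrices.
The proof of Theorem~\ref{main} in \cite{dSPbelow} relies on this classification:
the key case $p=r=n-1$ is settled there by two long inductions, one for irreducible spaces $\calW$ and one for reducible ones.
It was pointed out in 2024 that the only known proof required this precise knowledge of $\calW$
\cite[Section 1.3]{dSPconstant}, and we are not aware of a later proof.

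The argument below needs no information on the structure of $\calW$ and quotes no earlier result, not even Theorem~\ref{bound}.
It rests on one observation: an affine space of $n \times r$ matrices of rank $r$ is equivalent to one in which
\emph{all the diagonal entries equal $1$}. After this normalization, a single dimension count gives both the bound and the case of equality for $p=r$.

Several other ingredients come from earlier work.
The linear forms $M \mapsto y^TMx$ that are constant on the space are in the spirit of Quinlan's duality approach \cite{Quinlan}.
An induction through the rank theorem, along a direction that carries few rank $1$ matrices of the space, is the method of
\cite{dSPgivenrank}, where one such direction is found by a combinatorial argument; here the normalization exhibits a spanning set of them.
Slicing the space through a matrix of minimal rank is an idea of Meshulam \cite{Meshulam}.
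Finally, Section~\ref{uniqueness} and Paragraph~\ref{general} are streamlined versions of Sections 2 and 3.5 of \cite{dSPbelow}.

\vskip 2mm
\noindent \textbf{Structure of the proof:}
Section~\ref{uniqueness} deals with the uniqueness statement in point (b), and Section~\ref{existence} with the existence statement.
The normalization is performed in Paragraph~\ref{diagonal}, the case $p=r$ is solved in Paragraph~\ref{fullrank},
and the general case is deduced from it in Paragraph~\ref{general}.

\section{The uniqueness statement}\label{uniqueness}

The following lemma will serve again in Section~\ref{existence}.

\begin{lemme}\label{outside}
Let $\calV$ be an affine subspace of $\Mat_{n,r}(\K)$ whose matrices all have rank $r$, and let $A \in \calV$.
If $y \in \im A$ and $yz^T \in V$ for all $z \in \K^r$, then $y=0$.
\end{lemme}

\begin{proof}
Write $y=Ax$. If $x \neq 0$, choose $z$ with $z^Tx=1$. Then $A-yz^T$ belongs to $\calV$ and annihilates $x$, a contradiction.
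\end{proof}

Let $\calW$ and $\calW'$ be affine subspaces of $\Mat_r(\K)$ that lie in $\GL_r(\K)$.
If $\calW'=P\,\calW\,Q$ with $P,Q \in \GL_r(\K)$, then
$i_{n,p}(\calW')=(P \oplus I_{n-r})\,i_{n,p}(\calW)\,(Q \oplus I_{p-r})$.

Conversely, suppose that $i_{n,p}(\calW')=P\,i_{n,p}(\calW)\,Q$ with $P \in \GL_n(\K)$ and $Q \in \GL_p(\K)$.
Let $P_0$ consist of the first $r$ rows of $P$, and $Q_0$ of the first $r$ columns of $Q$. Both have rank $r$,
and taking upper-left blocks gives
$$\calW'=P_0\,i_{n,p}(\calW)\,Q_0.$$
Let $e_k$ be the $k$-th standard basis vector of $\K^n$, with $k>r$.
For all $x \in \K^p$, the matrix $e_kx^T$ is in the translation vector space of $i_{n,p}(\calW)$, so
$(P_0e_k)(Q_0^Tx)^T \in W'$. As $Q_0^Tx$ ranges over all of $\K^r$, Lemma~\ref{outside} applied to $\calW'$ yields $P_0e_k=0$.
Hence $P_0=\begin{bmatrix} P_1 & 0 \end{bmatrix}$ with $P_1 \in \GL_r(\K)$.
By transposition, $Q_0=\begin{bmatrix} Q_1 \\ 0 \end{bmatrix}$ with $Q_1 \in \GL_r(\K)$.
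Therefore $\calW'=P_1\,\calW\,Q_1$, which proves the uniqueness statement.

\section{The existence statement}\label{existence}

\subsection{Putting ones on the diagonal}\label{diagonal}

\begin{lemme}\label{ones}
Let $\calV$ be an affine subspace of $\Mat_{n,r}(\K)$ whose matrices all have rank $r$.
Then $\calV$ is equivalent to a space in which every matrix $M$ satisfies $M_{1,1}=\cdots=M_{r,r}=1$.
\end{lemme}

\begin{proof}
Fix $A \in \calV$. For $k=1,\dots,r$ in turn, we choose $x_k \in \K^r$ and $y_k \in \K^n$ as follows.
First take $x_k \neq 0$ such that
$$y_i^TAx_k=0 \quad \text{for all $i<k$,}$$
which is possible because there are fewer than $r$ equations.
The matrices of $\calV$ are injective, so the affine subspace $\calV x_k$ of $\K^n$ does not contain $0$.
Some linear form is therefore identically $1$ on it, which means that we can take $y_k$ such that
$$y_k^TMx_k=1 \quad \text{for all $M \in \calV$.}$$
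The $r \times r$ matrix $(y_i^TAx_j)$ is triangular with ones on the diagonal, hence non-singular.
Thus $x_1,\dots,x_r$ are the columns of some $Q \in \GL_r(\K)$, and $y_1^T,\dots,y_r^T$ are the first $r$ rows of some $P \in \GL_n(\K)$.
For every $M \in \calV$, the $(k,k)$ entry of $PMQ$ is $y_k^TMx_k=1$.
\end{proof}

\subsection{The existence statement for $p=r$}\label{fullrank}

\begin{prop}\label{key}
Let $\calV$ be an affine subspace of $\Mat_{n,r}(\K)$ whose matrices all have rank $r$.
\begin{enumerate}[(a)]
\item One has $\codim \calV \geq \binom{r+1}{2}$.
\item If equality holds and $\#\K \geq 3$, then there is a linear subspace $N$ of $\K^n$ such that
$V$ contains every matrix whose columns lie in $N$, and $\K^n=\im A \oplus N$ for all $A \in \calV$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $r$, starting from the trivial case $r=0$. Let $r \geq 1$.
Both statements are invariant under equivalence, so by Lemma~\ref{ones} we may assume that all the matrices of $\calV$
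have ones on the diagonal. All the matrices of $V$ then have zeros on the diagonal.

For $z \in \K^r \setminus \{0\}$, set
$$N_z:=\{y \in \K^n : \; yz^T \in V\},$$
and let $R \in \Mat_{r,r-1}(\K)$ be a matrix whose columns form a basis of the hyperplane $\{x \in \K^r : z^Tx=0\}$.
The kernel of $M \mapsto MR$ consists of the matrices $yz^T$ with $y \in \K^n$, whence $\dim V=\dim (VR)+\dim N_z$.
Moreover, $\calV R$ is an affine subspace of $\Mat_{n,r-1}(\K)$ whose matrices all have rank $r-1$. By induction,
\begin{equation}\label{count}
\codim \calV=\codim (\calV R)+\codim N_z \geq \binom{r}{2}+\codim N_z.
\end{equation}
Now let $Z$ be the set of the vectors of $\K^r$ with no zero entry, and let $N:=\{0\} \times \K^{n-r}$, which has codimension $r$ in $\K^n$.
If $z \in Z$ and $y \in N_z$, then the diagonal entries $y_1z_1,\dots,y_rz_r$ of $yz^T$ vanish, so $y \in N$. Thus
\begin{equation}\label{inclusion}
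N_z \subset N \quad \text{for all $z \in Z$.}
\end{equation}
Since $Z$ contains the all-ones vector, \eqref{count} and \eqref{inclusion} give $\codim \calV \geq \binom{r}{2}+r=\binom{r+1}{2}$.
This is point (a).

If equality holds, then \eqref{count} gives $\codim N_z \leq r$, so \eqref{inclusion} is an equality for every $z \in Z$.
In other words, $yz^T \in V$ for all $y \in N$ and all $z \in Z$.
If $\#\K \geq 3$, then $Z$ spans $\K^r$, because each standard basis vector is a difference of two vectors of $Z$.
By linearity, $yz^T \in V$ for all $y \in N$ and all $z \in \K^r$, and hence $V$ contains every matrix whose columns lie in $N$.
Finally, for $A \in \calV$, Lemma~\ref{outside} shows that $\im A \cap N=\{0\}$, and these two subspaces have dimensions $r$ and $n-r$.
\end{proof}

\subsection{The existence statement in the general case}\label{general}

We will use the following fact twice. If the preimage of an affine subspace $\calV$ under a linear map $f$ is non-empty,
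then it is an affine subspace with translation vector space $f^{-1}(V)$, and its codimension is at most that of $\calV$.

Let $\calV$ be an affine subspace of $\Mat_{n,p}(\K)$ with lower rank $r \geq 1$.
Up to equivalence, we may assume that $\calV$ contains $J:=I_r \oplus 0$. Then
$$\calV_1:=\bigl\{M \in \Mat_{n,r}(\K) : \; \begin{bmatrix} M & 0 \end{bmatrix} \in \calV\bigr\}$$
is an affine subspace of $\Mat_{n,r}(\K)$ that contains $\begin{bmatrix} I_r \\ 0 \end{bmatrix}$ and whose matrices all have rank $r$.
By Proposition~\ref{key}(a),
\begin{equation}\label{slice}
\codim \calV \geq \codim \calV_1 \geq \binom{r+1}{2},
\end{equation}
which proves Theorem~\ref{bound}.

From now on, assume that $\codim \calV=\binom{r+1}{2}$, that $\#\K \geq 3$ and that $r \geq 2$.
Matrices of $\Mat_{n,p}(\K)$ are split into four blocks, the upper-left one being $r \times r$.

\begin{claim}\label{offdiagonal}
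After replacing $\calV$ with an equivalent space that still contains $J$, we may assume that $V$ contains
$\begin{bmatrix} 0 & C \\ B & 0 \end{bmatrix}$ for all $B \in \Mat_{n-r,r}(\K)$ and all $C \in \Mat_{r,p-r}(\K)$.
\end{claim}

\begin{proof}
Equality holds in \eqref{slice}, so Proposition~\ref{key}(b) applies to $\calV_1$.
It provides a complementary subspace $N$ of $\K^r \times \{0\}$ in $\K^n$ such that $V$ contains
$\begin{bmatrix} M & 0 \end{bmatrix}$ whenever the columns of $M \in \Mat_{n,r}(\K)$ lie in $N$.
Choose $P \in \GL_n(\K)$ that fixes every vector of $\K^r \times \{0\}$ and maps $N$ onto $\{0\} \times \K^{n-r}$. Then
$$P=\begin{bmatrix} I_r & ? \\ 0 & ? \end{bmatrix} \quad \text{and} \quad
\begin{bmatrix} 0 & 0 \\ B & 0 \end{bmatrix} \in PV \quad \text{for all $B$.}$$
The same argument, applied to $\calV^T$, provides $Q \in \GL_p(\K)$ such that
$$Q=\begin{bmatrix} I_r & 0 \\ ? & ? \end{bmatrix} \quad \text{and} \quad
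\begin{bmatrix} 0 & C \\ 0 & 0 \end{bmatrix} \in VQ \quad \text{for all $C$.}$$
Right-multiplication by $Q$ fixes the matrices of the first family, and left-multiplication by $P$ fixes those of the second.
Hence $PVQ$ contains both families. As $PJQ=J$, the space $P\,\calV\,Q$ is suitable.
\end{proof}

\begin{claim}\label{corner}
The space $V$ contains $0 \oplus D$ for all $D \in \Mat_{n-r,p-r}(\K)$.
\end{claim}

\begin{proof}
By linearity, it is enough to treat $D=bc^T$ with $b \in \K^{n-r}$ and $c \in \K^{p-r}$. The set
$$\calE:=\bigl\{(M,t) \in \Mat_r(\K) \times \K : \; M \oplus tD \in \calV\bigr\}$$
contains $(I_r,0)$, so it is an affine subspace of dimension at least $r^2+1-\binom{r+1}{2}=\binom{r}{2}+1$.

Let $(M,t) \in \calE$. We show that $M$ is non-singular.
First, $M \neq 0$, since $\rk(tD) \leq 1<r$. We can therefore find $x,y \in \K^r$ with $y^TMx=t$.
By Claim~\ref{offdiagonal}, $\calV$ contains
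$$\begin{bmatrix} M & Mxc^T \\ by^TM & tD \end{bmatrix}
=\begin{bmatrix} I_r \\ by^T \end{bmatrix} M \begin{bmatrix} I_r & xc^T \end{bmatrix}.$$
This matrix has rank at most $\rk M$, and hence $\rk M=r$.

By Proposition~\ref{key}(a) with $n=r$, the image of $\calE$ under $(M,t) \mapsto M$ thus has dimension at most $\binom{r}{2}$,
so this map is not injective on $\calE$. In other words, $\calV$ contains two matrices $M \oplus tD$ and $M \oplus t'D$ with $t \neq t'$.
Subtracting them shows that $0 \oplus D \in V$.
\end{proof}

By the two claims, $V$ contains every matrix whose upper-left block is zero.
Hence $\calV=i_{n,p}(\calW)$, where $\calW$ is the affine space of the upper-left blocks of the matrices of $\calV$.
Every $M \in \calW$ is non-singular because $M \oplus 0 \in \calV$, and
$\dim \calW=r^2-\codim \calV=\binom{r}{2}$. Thus $\calW$ is maximal, and Theorem~\ref{main} is proved.

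\begin{Rem}
The assumption $r \geq 2$ was used only to get $M \neq 0$ in Claim~\ref{corner}, and the assumption $\#\K \geq 3$ only to ensure that $Z$ spans $\K^r$
in Proposition~\ref{key}. Both are known to be necessary: see \cite[Remark 1]{dSPbelow} for $r=1$,
and \cite[Section 7]{dSPF2} for the field $\F_2$. For instance, the matrices
$$\begin{bmatrix} 1 & a \\ b & 1 \\ c & c+1 \end{bmatrix} \quad \text{with $a,b,c \in \F_2$}$$
all have rank $2$ and form an affine subspace of codimension $3$ in $\Mat_{3,2}(\F_2)$.
No non-zero vector $y$ is such that all the matrices $yz^T$ lie in its translation vector space,
so it is not equivalent to any space $i_{3,2}(\calW)$ with $\calW \subset \Mat_2(\F_2)$.
\end{Rem}

\begin{thebibliography}{9}

\bibitem{Dieudonne}
J. Dieudonn\'e, Sur une g\'en\'eralisation du groupe orthogonal \`a quatre variables,
\emph{Arch. Math.} \textbf{1} (1949), 282--287.

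\bibitem{Flanders}
H. Flanders, On spaces of linear transformations with bounded rank,
\emph{J. London Math. Soc.} \textbf{37} (1962), 10--16.

\bibitem{Meshulam}
R. Meshulam, On two extremal matrix problems,
\emph{Linear Algebra Appl.} \textbf{114/115} (1989), 261--271.

\bibitem{Quinlan}
R. Quinlan, Spaces of matrices without non-zero eigenvalues in their field of definition, and a question of Szechtman,
\emph{Linear Algebra Appl.} \textbf{434} (2011), 1580--1587.

\bibitem{dSPgivenrank}
C. de Seguins Pazzis, On the matrices of given rank in a large subspace,
\emph{Linear Algebra Appl.} \textbf{435} (2011), 147--151.

\bibitem{dSPbelow}
C. de Seguins Pazzis, Large affine spaces of matrices with rank bounded below,
\emph{Linear Algebra Appl.} \textbf{437} (2012), 499--518; arXiv:1102.4027.

\bibitem{dSPnonsingular}
C. de Seguins Pazzis, Large affine spaces of non-singular matrices,
\emph{Trans. Amer. Math. Soc.} \textbf{365} (2013), 2569--2596.

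\bibitem{dSPF2}
C. de Seguins Pazzis, Range-compatible homomorphisms over fields with two elements, arXiv:1407.4077 (2014).

\bibitem{dSPconstant}
C. de Seguins Pazzis, On affine spaces of rectangular matrices with constant rank, arXiv:2405.02689 (2024).

\end{thebibliography}

\end{document}
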